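\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A Shorter Proof That the Johnson Scheme\\ Has No Nontrivial Perfect Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delsarte's conjecture that every perfect code in a Johnson scheme is trivial was recently proved by Etzion, Zhang, and Zhong. We give a much shorter proof, in which one elementary argument excludes all radii $e\ge2$. The zeros of the Lloyd polynomial supply $e$ nearly equal integers. A multiplicative relation among their small prime factors bounds the length of the code in terms of~$e$, and a count of perfect powers excludes the remaining lengths. These radii require no linear forms in logarithms, no primes in short intervals, and no continued fractions. For radius $1$ we condense the known argument, which still depends on a bound for two logarithms and on the known finite computations.
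\end{abstract}

\section{Introduction}

A code is perfect if the balls of some fixed radius around its codewords tile the space. For Hamming schemes over finite fields, the possible parameters were determined in the early 1970s~\cite{Tie73} with the help of Lloyd's theorem~\cite{Llo57}. The same question for the Johnson scheme stayed open for another fifty years.

The vertices of the Johnson scheme J$(n,w)$ are the $w$-subsets of an $n$-set, and two vertices $Y,Z$ are at distance $|Y\setminus Z|$. Passing to complements, we may assume that $n\ge2w$. We write $v=n-w=w+\delta$. A ball of radius $e$ contains
$$
\Phi=\Phi_e(n,w)=\sum_{i=0}^e\binom wi\binom vi
$$
vertices, and a code $\cC$ is \emph{$e$-perfect} if each vertex is within distance $e$ of exactly one codeword. The \emph{trivial} perfect codes are the whole space, a single vertex, and a pair of complementary sets in J$(4e+2,2e+1)$. Delsarte~\cite{Del73} conjectured in 1973 that there are no others. After many partial results, among them \cite{Roo83,Mar92,Etz96,EtSc04,Gor06}, this was proved by Etzion, Zhang, and Zhong~\cite{EZZ26}; see also~\cite{ZhZh26}.

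\begin{theorem}
\label{thm:main}
Every perfect code in $\textup{J}(n,w)$ is trivial.
\end{theorem}

Our proof has the same starting point as~\cite{EZZ26}: the number $\Phi$ is squarefree, and each of its prime divisors $p$ has a power $p^{s_p}$ just above $v$. The difficulty is to bound the exponents $s_p$. In~\cite{EZZ26} this is done by finding small primes that must divide $\Phi$ and then applying linear forms in logarithms. We compare the zeros of the Lloyd polynomial with one another instead. They give integers $K_1,\ldots,K_e$ close to $w$ whose product divides $(e!)^2\Phi$. If $e\ge2$, their closeness produces a very small integer combination of the fractions $1/s_p$. For large $n$ it is smaller than the reciprocal of their common denominator, so it vanishes, and this is easily seen to be impossible.

With this idea and a sharper bound on the zeros, we can omit the following parts of~\cite{EZZ26}: the analysis of the regularity polynomial, the criteria for prime divisors of $\Phi$, the primes in short intervals and their table, the bound $w>e^4$ with its eight exceptional radii, all use of linear forms in logarithms for $e\ge2$, and the continued fractions and the quoted search for $e=2$.

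For radius $1$ the gain is only in length. The method there is that of~\cite{EZZ26,ZhZh26}, and we have not been able to remove its computer verification, which concerns binary digits of roots of $2$ (Lemma~\ref{lem:digits}). A program is given in the appendix, but we have not run it, and for the outcome we rely on the run of the same test reported in~\cite{EZZ26}. Nothing else from these two papers is used without proof.

Section~\ref{sec:known} lists the earlier results that we need. Section~\ref{sec:lloyd} locates the zeros of the Lloyd polynomial, and Section~\ref{sec:primes} describes the prime divisors of $\Phi$. Section~\ref{sec:exclusion} contains the new argument (Lemma~\ref{lem:length}) and excludes all $e\ge2$. Section~\ref{sec:one} treats $e=1$.

\section{Known Techniques and Results}
\label{sec:known}

Throughout the paper $\cC$ is a nontrivial $e$-perfect code in J$(n,w)$, so $1\le e<w$. The letters $p$ and $\ell$ denote primes, $\nu_p$ is the $p$-adic valuation, and logarithms are natural.

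Roos bounded the length of $\cC$ by comparing balls with other anticodes. Etzion~\cite{Etz96} found Steiner systems inside $\cC$, and Etzion and Schwartz developed this approach further and obtained lower bounds on the weight.

\begin{proposition}[\cite{Roo83} for (a); \cite{EtSc04} for (b); Theorems 15 and 16 in \cite{EtSc04} for (c)]
\label{prop:known}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] $n\le(w-1)(2e+1)/e$, that is, $\delta\le (w-1)/e-2$.
\item[\textup{(b)}] For $m\in\{w,v\}$ there are Steiner systems $\textup{S}(2,e+2,m+2)$ and $\textup{S}(2,e+2,m-e+1)$.
\item[\textup{(c)}] If $e\ge2$, then $w\ge2e^2+4e+1$.
\end{itemize}
\end{proposition}

The first system in (b) gives $w\equiv v\equiv-1\pmod{e+1}$. An S$(2,4,N)$ requires $N\equiv1$ or $4\pmod{12}$, so for $e=2$ the two systems give $w\equiv v\equiv2\pmod{12}$. Substituting these congruences in the formula for $\Phi$ shows that
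\begin{equation}
\label{eq:even}
\Phi\text{ is even when }e\le3 .
\end{equation}

The algebraic approach goes back to Delsarte~\cite{Del73} and Biggs~\cite{Big73}. Let $A_i$ be the distance-$i$ matrix of J$(n,w)$.

\begin{proposition}[Section 4.2 in \cite{Del73}; Section 9.1 in \cite{BCN89}]
\label{prop:scheme}
We have $A_i=P_i(A_1)$, where $P_0=1$, $P_1=x$, and
\begin{equation}
\label{eq:rec}
(i+1)^2P_{i+1}=\bigl(x-i(n-2i)\bigr)P_i-(w-i+1)(v-i+1)P_{i-1}.
\end{equation}
The distinct eigenvalues of $A_1$ are $\theta_j=wv-j(n+1-j)$, $0\le j\le w$. If $V_j$ is the eigenspace of $\theta_j$, then $V_0$ consists of the constant vectors, and the characteristic vector of the vertices containing a given $t$-set lies in $V_0+\cdots+V_t$.
\end{proposition}

Number theory entered the problem in \cite{EtSc04,Gor06} through Kummer's theorem: $\nu_p\binom{a+b}{a}$ is the number of carries in the base-$p$ addition of $a$ and $b$. We also use two standard estimates.

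\begin{proposition}[Theorem 12 and Equations (3.18), (3.20) in \cite{RoSc62}]
\label{prop:RS}
For $x>1$ we have $\log\lcm(1,\ldots,\lfloor x\rfloor)<1.04x$ and
$$
\sum_{\ell\le x}\frac1\ell<\log\log x+0.2615+\frac1{\log^2x}.
$$
For $x\ge286$ the last term can be halved.
\end{proposition}

The next two results are needed only for radius $1$.

\begin{proposition}[Theorem 8 in \cite{Gor06}]
\label{prop:gordon}
If $e=1$, then $n\ge2^{250}$.
\end{proposition}

\begin{proposition}[A special case of Corollary 2 in \cite{Lau08}]
\label{prop:laurent}
If $p$ is an odd prime and $u,s$ are positive integers, then
$$
\log|u\log2-s\log p|\ge-25.2\,\max\Bigl\{\log\Bigl(s+\frac u{\log p}\Bigr)+0.38,\ 10\Bigr\}^2\log p .
$$
\end{proposition}

\section{The Zeros of the Lloyd Polynomial}
\label{sec:lloyd}

The Lloyd polynomial is $\Lambda=P_0+\cdots+P_e$. The following lemma combines Lloyd's theorem, in the factored form used in~\cite{EZZ26}, with the divisibility conditions of~\cite{EtSc04}.

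\begin{lemma}
\label{lem:lloyd}
The zeros of $\Lambda$ are $\theta_{K_1},\ldots,\theta_{K_e}$ for some integers $1\le K_1<\cdots<K_e\le w$, and
\begin{equation}
\label{eq:product}
(e!)^2\Phi=\prod_{i=1}^eK_i(n+1-K_i).
\end{equation}
Moreover, $\Phi$ divides $\binom{v+m}{m}$ whenever $w-K_1<m\le w$.
\end{lemma}
\begin{proof}
Write the characteristic vector of $\cC$ as $\chi=\sum_j\chi_j$ with $\chi_j\in V_j$. Since $\cC$ is perfect, $\Lambda(A_1)\chi=\mathbf1$. Also $\Lambda(\theta_0)=\Phi$. Hence $\chi_0=\mathbf1/\Phi$, and $\Lambda(\theta_j)=0$ whenever $j\ge1$ and $\chi_j\ne0$. There are at least $e$ such indices $j$, because the span of the $\chi_j$ contains the vectors $A_0\chi,\ldots,A_e\chi$, which are nonzero and have disjoint supports. By \eqref{eq:rec}, $\Lambda$ has degree $e$ and leading coefficient $(e!)^{-2}$. So there are exactly $e$ such indices $K_i$, and $(e!)^2\Lambda(x)=\prod_i(x-\theta_{K_i})$. Taking $x=\theta_0$ gives \eqref{eq:product}.

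A set of size $w-m<K_1$ is contained in $\binom{v+m}m$ vertices. The characteristic vector of these vertices is orthogonal to every $\chi_{K_i}$, so exactly $\binom{v+m}m/\Phi$ of them are codewords.
\end{proof}

For the rest of the paper put
$$
h=w-K_1,\qquad M=n+1-K_1=v+1+h,\qquad L=\log M .
$$
When $e=1$, write $K=K_1$ and $k=h+\delta$. Then \eqref{eq:product} reads $(K+h)(K+k)+1=K(K+h+k+1)$, which gives Martin's parametrization~\cite{Mar92}:
\begin{equation}
\label{eq:param}
K=hk+1,\quad w=hk+h+1,\quad v=hk+k+1,\quad M=(h+1)(k+1)+1 .
\end{equation}
Here $k\ge h\ge1$, since $w>1$.

\begin{lemma}
\label{lem:h}
We have $h<w/2$ and $M\le2w$. If $e\ge2$, then $h<2\sqrt{(e-1)w}$.
\end{lemma}
\begin{proof}
For $e=1$ this follows from \eqref{eq:param}. Let $e\ge2$, and evaluate the $P_i$ at a point $x\ge(4e-5)n/2$. The inequalities $iP_i\ge\frac n2P_{i-1}>0$ hold for $i=1$. If they hold for some $i<e$, then \eqref{eq:rec} and $wv\le n^2/4$ give
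$$
(i+1)^2P_{i+1}\ge\Bigl(x-\frac{3in}2\Bigr)P_i\ge(4e-5-3i)\,\frac n2\,P_i .
$$
The factor $4e-5-3i$ exceeds $i+1$ for $i\le e-2$ and is nonnegative for $i=e-1$. By induction $P_0,\ldots,P_{e-1}>0$ and $P_e\ge0$, so $\Lambda(x)>0$.

Thus the zero $\theta_{K_1}=h(h+\delta+1)-w$ is less than $(4e-5)n/2$, and
$$
h(h+\delta+1)<2(e-1)(2w+\delta).
$$
It follows that $h(h+1)<4(e-1)w$: if $h\ge2(e-1)$ we may drop the terms containing $\delta$, and otherwise the claim is obvious. If $h\ge w/2$, this gives $w<16e-18$, whereas Proposition~\ref{prop:known}(c) gives $w-(16e-18)\ge2(e-3)^2+1$. So $h<w/2$, and $M\le 2w$ follows from Proposition~\ref{prop:known}(a).
\end{proof}

\section{Prime Divisors of the Size of a Ball}
\label{sec:primes}

Let $I=[v+1,M]$, an interval of length $h$. The next lemma is due to Gordon~\cite{Gor06} for $e=1$, with a slightly longer interval, and to~\cite{EZZ26} in general. We prove it by counting carries, as Gordon did.

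\begin{lemma}
\label{lem:local}
The number $\Phi$ is squarefree, and each prime $p\mid\Phi$ has a power $p^{s_p}$ in $I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lloyd} and Kummer's theorem, adding any integer $m$ with $h<m\le w$ to $v$ in base $p$ produces at least $\nu_p(\Phi)$ carries. Let $q$ be the least power of $p$ greater than $w$, and choose $0\le r<q$ with $v+r\equiv-1\pmod q$. Call $m$ \emph{admissible} if each of its digits is at most the corresponding digit of $r$. Adding an admissible number to $v$ produces no carry.

Suppose that $r>h$, and let $m$ be the least admissible number greater than $h$. If $m$ is a power of $p$, then $m\le q/p\le w$. Otherwise $m$ is the sum of two smaller admissible numbers, and $m\le2h<w$. Both cases are impossible. Hence $r\le h$, and $v+1+r$ is a multiple of $q$ in $I$. It equals $q$, since $M\le2w<2q$.

Now let $m$ be the largest multiple of $q/p$ not exceeding $w$. Then $m>w/2>h$. Since $v<q$, adding $m$ to $v$ produces at most one carry, so $\nu_p(\Phi)=1$.
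\end{proof}

Let $\cP$ be the set of primes $p\le w$ that divide $\Phi$. Then $s_p\ge2$ for $p\in\cP$, and \eqref{eq:product} shows that
\begin{equation}
\label{eq:divides}
K_1\cdots K_e\quad\text{divides}\quad(e!)^2\prod_{p\in\cP}p .
\end{equation}
Powers with a common exponent are scarce in $I$. Indeed, if $g\ge2$ and $x,y$ are positive reals with $x^g,y^g\in I$, then the mean value theorem gives
\begin{equation}
\label{eq:gap}
|x-y|\le\frac hg\,v^{1/g-1}.
\end{equation}

\section{Complete Exclusion with One Exception}
\label{sec:exclusion}

In this section $e\ge2$. We first observe that the fractions $1/s_p$ have a small common denominator.

\begin{lemma}
\label{lem:lcm}
If $L\ge256$, then $\lcm\{s_p:p\in\cP\}<\sqrt M$.
\end{lemma}
\begin{proof}
We have $s_p\le L/\log p$. The eight primes below $23$ contribute a factor of at most $L^8/100$, since the product of their logarithms exceeds $100$. By Proposition~\ref{prop:RS}, the least common multiple of the other exponents is less than $\exp(1.04L/\log23)<M^{1/3}$. Finally, $L^8/100<\exp(L/6)=M^{1/6}$ for $L\ge256$.
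\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}
\label{lem:length}
We have $L<(2e)^{2e}$.
\end{lemma}
\begin{proof}
Suppose that $L\ge(2e)^{2e}$. In particular $L\ge256$ and $v\ge M/2>e^3$. Let $\cE$ be the set of primes $p\le e$ that do not divide $\Phi$. Then $|\cE|\le e-2$; this follows from \eqref{eq:even} for $e\le3$, and for $e\ge4$ it holds because $1$ and $4$ are not prime. By \eqref{eq:divides},
$$
K_i=c_i\prod_{p\in\cP}p^{\nu_p(K_i)},
$$
where all prime factors of $c_i$ lie in $\cE$. Consider the equations
$$
\sum_{i=1}^ea_i=0,\qquad\sum_{i=1}^ea_i\nu_p(K_i)=0\quad(p\in\cE).
$$
There are at most $e-1$ of them. In each one the coefficients are nonnegative and sum to less than $2e$, by \eqref{eq:divides} and $\nu_p(e!)<e$. So every minor of the system has absolute value at most $B=(2e)^{e-1}$, and Cramer's rule gives a nonzero integer solution with all $|a_i|\le B$. It satisfies $\prod_ic_i^{a_i}=1$.

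Put $r_i=\sum_{p\in\cP}\nu_p(K_i)/s_p$. Lemma~\ref{lem:local} gives
$$
c_i(v+1)^{r_i}\le K_i\le c_iM^{r_i}.
$$
As $K_i\le w\le v$, we get $r_i<1$ and $K_1\le c_iM^{r_i}\le wM/(v+1)$. By Lemma~\ref{lem:h}, the numbers $\log c_i+r_iL$ therefore lie in an interval of length
$$
\log\frac w{K_1}+\log\frac M{v+1}\le\frac h{K_1}+\frac h{v+1}\le\frac{3h}w<6\sqrt{\frac{2e}M}.
$$
Subtract the midpoint of this interval from each number, multiply by $a_i$, and add. The midpoint and the terms $\log c_i$ cancel, leaving
$$
\Bigl|\sum_{i=1}^ea_ir_i\Bigr|\le\frac{3eB\sqrt{2e}}{L\sqrt M}<\frac1{\sqrt M}.
$$
By Lemma~\ref{lem:lcm} the sum is zero. In other words,
\begin{equation}
\label{eq:relation}
\sum_{p\in\cP}\frac{b_p}{s_p}=0,\qquad\text{where}\quad b_p=\sum_{i=1}^ea_i\nu_p(K_i).
\end{equation}

For $g\ge3$ the right side of \eqref{eq:gap} is less than $\sqrt e\,v^{-1/6}<1$. Hence the exponents of two distinct primes have greatest common divisor at most $2$. The same then holds for $s_p$ and the least common multiple of all the other exponents. Multiplying \eqref{eq:relation} by this least common multiple shows that $s_p\mid2b_p$.

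Fix $i$ with $a_i\ne0$. By \eqref{eq:divides}, a prime $p>e$ dividing $K_i$ divides $K_1\cdots K_e$ exactly once, so $b_p=a_i$ and $s_p\mid2a_i$. The sum of $1/s_p$ over these primes is thus a multiple of $1/(2|a_i|)$. It is at most $r_i<1$, and hence at most $1-1/(2B)$. Again by \eqref{eq:divides}, the remaining factor of $K_i$ divides $(e!)^3$. Consequently
$$
M/4<K_i\le(e!)^3M^{1-1/(2B)},
$$
and $L<2B\log\bigl(4(e!)^3\bigr)<B(2e)^3\le(2e)^{2e}$, a contradiction.
\end{proof}

It remains to show that, below this bound, $I$ contains too few perfect powers for \eqref{eq:divides} to hold. Put $W=2w+2$ and $X=\log W$. Since $M<W\le2M$, Proposition~\ref{prop:known}(c) and Lemma~\ref{lem:length} give
\begin{equation}
\label{eq:range}
X_0\le X<X_1,\qquad\text{where}\quad X_0=2\log(2e+2),\quad X_1=(2e)^{2e}+1 .
\end{equation}

\begin{lemma}
\label{lem:count}
Let $\sigma=\sum_{\ell\le X/\log3}1/\ell$. Let $\tau=0$ for $e\le5$ and $\tau=\frac13\sqrt{e-1}$ for $e\ge6$. Then
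\begin{equation}
\label{eq:count}
(e-\sigma-\tau)X\le\log\bigl(2\cdot4^e(e!)^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Assign to each odd $p\in\cP$ a prime divisor $\ell$ of $s_p$. Then $\ell\le X/\log3$ and $p\le W^{1/\ell}$, and $p^{s_p}$ is an odd $\ell$th power in $I$. Distinct odd integers differ by at least $2$. So by \eqref{eq:gap} and Lemma~\ref{lem:h}, the number $N_\ell$ of primes to which $\ell$ is assigned satisfies
$$
N_\ell<1+\frac{\sqrt{e-1}}{\ell}\,v^{1/\ell-1/2}.
$$
For $e\le5$ this means that $N_\ell\le1$. For $e\ge6$ we have $v\ge97$, and $\sum_{\ell\ge5}\ell^{-2}<1/10$ gives
$$
\sum_\ell\frac{v^{1/\ell-1/2}}{\ell^2}<\frac14+\frac{97^{-1/6}}9+\frac{97^{-3/10}}{10}<\frac13 .
$$
In both cases $\sum_\ell N_\ell/\ell\le\sigma+\tau$. Each $K_i$ is at least $(w+1)/2=W/4$. Allowing a factor $2$ for the even prime, we obtain $(W/4)^e\le2(e!)^2W^{\sigma+\tau}$ from \eqref{eq:divides}.
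\end{proof}

\begin{theorem}
\label{thm:two}
No Johnson scheme contains a nontrivial perfect code of radius $e\ge2$.
\end{theorem}
\begin{proof}
Let $e\ge3$, so that $X\ge X_0>4$. Then $\sigma<\log\log X+0.51$. This follows from Proposition~\ref{prop:RS} when $X\ge11\log3$, and for smaller $X$ it suffices to check $X=4$, $5\log3$, and $7\log3$. The trapezoid rule gives $\log e!\le(e+\frac12)\log(e+1)-e$. Hence \eqref{eq:count} implies
\begin{equation}
\label{eq:concave}
(e-\tau-0.51-\log\log X)X\le\bigl(e+\tfrac12\bigr)X_0-2e .
\end{equation}
The left side is concave for $X\ge4$. By \eqref{eq:range}, it is enough to show that \eqref{eq:concave} fails at $X_0$ and at $X_1$.

At $X_1$ the factor in parentheses on the left exceeds $0.1$ (it is smallest for $e=3$), and $X_1/10$ exceeds the right side. Failure at $X_0$ means that
$$
(\tau+1.01+\log\log X_0)X_0<2e .
$$
For $e=3,4,5,6$ the left side is less than $5.7$, $6.7$, $7.4$, and $11.96$, respectively, and its ratio to $e$ decreases for $e\ge6$. This excludes $e\ge3$.

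For $e=2$, \eqref{eq:count} reads $(2-\sigma)X\le\log128$, and we start from $X<257$. A bound on $X$ limits the primes that occur in $\sigma$, and this improves the bound on $X$. Each column below is one such step.
$$
\begin{array}{l|ccccc}
\text{primes in $\sigma$ at most}&233&157&43&11&5\\
\sigma\text{ less than}&1.972&1.9&1.65&1.27&1.04\\
X\text{ less than}&174&49&14&7&5.1
\end{array}
$$
One more step gives $\sigma\le5/6$ and $W\le64$, so $17\le w\le31$. Since $w\equiv v\equiv2\pmod{12}$, Proposition~\ref{prop:known}(a) leaves only $w=v=26$. Then $I\subseteq[27,39]$ and $\cP\subseteq\{2,3\}$, so \eqref{eq:divides} gives $K_1K_2\le24$. This contradicts $K_1>w/2$.
\end{proof}

\section{Exclusion of \texorpdfstring{$1$}{1}-Perfect Codes}
\label{sec:one}

Now let $e=1$. The Lloyd polynomial has a single zero, so the comparison in Lemma~\ref{lem:length} is not available. We follow the strategy and the numerical thresholds of \cite{EZZ26,ZhZh26}, taking the sum of reciprocals over the factor $K$ of $\Phi=KM$ only.

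By \eqref{eq:even} and Lemma~\ref{lem:local}, $I$ contains a power $2^u$. Proposition~\ref{prop:gordon} gives $v\ge2^{249}$, so $u\ge250$ and $L>172$. By \eqref{eq:param} we have $h^2+h<v$, and so \eqref{eq:gap} shows that the exponents $s_p$ are pairwise coprime. Define
$$
\dS=\sum_{p\mid K,\ p\text{ odd}}\frac1{s_p},
$$
and let $s$ be the largest exponent occurring in this sum. All these exponents are at least $2$.

\begin{lemma}
\label{lem:mass}
Every prime divisor of $K$ is less than $(h+1)^2$. Moreover, $\dS>0.995$ and $\log(h+1)<1.04s+1.1$.
\end{lemma}
\begin{proof}
Let $p\mid K$ be odd, and write $p^{s_p}=v+t$ with $1\le t\le h+1$. By \eqref{eq:param}, $hv+1=(h+1)K$, so $p$ divides $ht-1$. This number is not zero, since $h=t=1$ would give $p^{s_p}=2K$. Hence $p<(h+1)^2$, which also holds for $p=2$. As $K$ is squarefree and $K>M/4>2^{247}$, Proposition~\ref{prop:RS} gives $1.04(h+1)^2>247\log2$, so $h\ge12$.

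Put $\eta=1-\sum_{p\mid K}1/s_p$. Then $(v+1)^{1-\eta}\le K\le M^{1-\eta}$. By \eqref{eq:param}, $K<v$ and $M/K\le(1+1/h)^2$. Therefore
$$
0<\eta\le\frac{2}{hL}<0.001,
$$
and $\dS\ge1-\eta-1/u>0.995$. Finally, let $Q=\lcm(1,\ldots,s)$. Then $\eta uQ$ is a positive integer, so $h\le2uQ/L\le2Q/\log2<3Q$. Thus $h+1\le3Q$, and Proposition~\ref{prop:RS} gives the last claim.
\end{proof}

\begin{lemma}
\label{lem:cap}
We have $s\le5040$. If $u>180338$, then every exponent occurring in $\dS$ lies between $24$ and $2600$.
\end{lemma}
\begin{proof}
Let $p$ be the odd prime with $s_p=s$, and put $\Gamma=|u\log2-s\log p|$. Both powers lie in $I$, so $\Gamma\le h/(v+1)$. Since $h^2+h<v$, this gives $\Gamma\le M^{-1/2}$ and $\Gamma\le(h+1)/M$. We also have $u/\log p\le1.5s$ and $\log p\le L/s$. With $H=\max\{\log(2.5s)+0.38,\,10\}$, Proposition~\ref{prop:laurent} yields
\begin{equation}
\label{eq:laurent}
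\max\{L/2,\ L-\log(h+1)\}\le25.2H^2L/s .
\end{equation}
Thus $s\le50.4H^2$. If $H>10$, then $s=0.4\exp(H-0.38)>60H^2$. Hence $H=10$ and $s\le5040$.

Suppose that $u>180338$. Then $L>125001$ and $\log v>125000$. By \eqref{eq:laurent} and Lemma~\ref{lem:mass},
$$
L(1-2520/s)<1.04s+1.1 .
$$
This fails at $s=2600$ and at $s=5040$, and by concavity it fails in between. So $s<2600$. By Lemma~\ref{lem:mass}, every prime $p\mid K$ now satisfies $\log p<2\log(h+1)<5411$, and hence $s_p>125000/5411>23$.
\end{proof}

The remaining values of $u$ are covered by the finite verification mentioned in the introduction and described in the appendix.

\begin{lemma}[Computer verification]
\label{lem:digits}
If $3\le\ell\le173$ is a prime and $250\le u\le180338$ is an integer, then $|x-2^{u/\ell}|\ge2^{-40}$ for every odd integer $x$.
\end{lemma}

\begin{theorem}
\label{thm:one}
No Johnson scheme contains a nontrivial perfect code of radius $1$.
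\end{theorem}
\begin{proof}
The exponents occurring in $\dS$ are pairwise coprime, so their least prime factors are distinct. We show that $\dS<0.995$, contrary to Lemma~\ref{lem:mass}. The sums over primes are estimated by Proposition~\ref{prop:RS}, using $\sum_{\ell\le23}1/\ell>1.4989$ and $\sum_{\ell\le173}1/\ell>1.917$.

Suppose that $u>180338$. By Lemma~\ref{lem:cap}, an exponent with least prime factor $\ell$ is at least $24$ if $\ell=2$, at least $27$ if $\ell=3$, and at least $\ell^2$ if $5\le\ell\le23$. Therefore
$$
\dS\le\Bigl(\frac1{24}+\frac1{27}+\sum_{5\le\ell\le23}\frac1{\ell^2}\Bigr)+\sum_{23<\ell\le2600}\frac1\ell<0.162+0.833=0.995 .
$$

Suppose that $u\le180338$. If an odd prime $\ell$ divides an exponent $s_p$ occurring in $\dS$, then $x=p^{s_p/\ell}$ is an odd integer, and \eqref{eq:gap} gives $|x-2^{u/\ell}|<v^{-1/6}<2^{-40}$. So $\ell>173$ by Lemma~\ref{lem:digits}, and
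$$
\dS\le\frac12+\sum_{173<\ell\le5040}\frac1\ell<0.5+0.495=0.995 .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nontrivial perfect code has radius $e\ge1$. Theorem~\ref{thm:two} excludes $e\ge2$, and Theorem~\ref{thm:one} excludes $e=1$.
\end{proof}

\appendix
\section{The Finite Verification}

If $x$ is odd and $|x-2^{u/\ell}|<2^{-40}$, then $y=\lfloor2^{40+u/\ell}\rfloor$ equals $2^{40}x-1$ or $2^{40}x$. Lemma~\ref{lem:digits} therefore holds if $y$ is never congruent to $2^{40}-1$ or $2^{40}$ modulo $2^{41}$. For $\ell\mid u$ this is obvious. The following program tests all pairs $(\ell,u)$ in exact integer arithmetic.

{\small
\begin{verbatim}
from sympy import primerange, integer_nthroot
for l in primerange(3, 174):
    T = 180338 // l
    A = [integer_nthroot(2**(l*(T+40)+r), l)[0] for r in range(l)]
    for u in range(250, 180339):
        y = A[u % l] >> (T - u // l)     # floor(2^(40+u/l))
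        assert y % 2**41 not in (2**40 - 1, 2**40)
\end{verbatim}
}

This is the test of \cite[Appendix B]{EZZ26}, on the same range. That paper reports that every pair passes, in a run of under two minutes. No independent run is claimed here.

\end{document}
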